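# Classification of consistent tanh expansions for the higher-order Broer–Kaup system and its hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract:** The consistent tanh expansions (CTEs) of the (1+1)-dimensional higher-order Broer–Kaup (HBK) system, and of every other flow of the Broer–Kaup hierarchy, are classified with no assumption on their degree or branch. It is proved that a CTE either lies in one of the scalar reductions $v=0$, $v=u_x$, $u=\text{const}$, or is stationary and rational. Necessary and sufficient conditions are given in every branch. An exceptional family, built on the polynomial $x^6+\sigma x$, exists exactly for the flows of order at least eleven. The HBK system itself has five branches. The one previously reported to be governed by a single equation is over-determined, and contains only a travelling wave and an Airy similarity solution.

## 1 Introduction

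Many explicit solutions of nonlinear evolution equations come from truncating an expansion about a movable singularity [1,2]. Lou's consistent Riccati expansion, and its equivalent form the consistent tanh expansion (CTE), develop this idea into a method for placing a soliton on another wave [3]. In applications one usually selects a leading-order balance and exhibits some solutions of the determining equations. This leaves open which solutions the method can reach.

We answer this question for the (1+1)-dimensional higher-order Broer–Kaup (HBK) system [6]

$$u_t=-4(u_{xx}+u^3+6uv-3uu_x)_x,\qquad v_t=-4(v_{xx}+3uv_x+3u^2v+3v^2)_x,\tag{1}$$

and for the whole hierarchy that starts with the Broer–Kaup system

$$u_t=u_{xx}-2uu_x-2v_x,\qquad v_t=-v_{xx}-2(uv)_x.\tag{2}$$

The Painlevé analysis of (1) is given in [7], and its $N$-fold Darboux transformation in [8]. Chen and Lou found CTEs of Burgers type for (2) [4]. An expansion of the same type is known for the third-order dispersive water wave system, which is (1) up to a relabelling of the fields and of time ([3, Theorem 7]; see also [5]). Xin [9] considered another branch of (1), stated that it is governed by a single equation, and reported resonant and soliton–cnoidal solutions in it. A (2+1)-dimensional version is treated in [10]. For (2), two singular manifolds were used in [11] to recover the Lax pair. We know of no classification of the expansions of (1), or of the higher flows.

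Theorem 1 below gives that classification for all flows. It shows in particular that **a CTE for which none of $u_x$, $v$, $v-u_x$ vanishes identically is stationary and rational**, and it lists these CTEs. Theorem 2 specializes the result to (1) and corrects the theorem of [9].

Section 2 sets up the method and describes the movable poles of the hierarchy. Section 3 derives the classification. Section 4 treats the HBK system and its interaction solutions, and Section 5 is a summary.

## 2 Consistent tanh expansion method

### 2.1 The expansion

All functions are analytic on a small connected open set and may be complex valued. Let $w_x\ne0$, put $T=\tanh w$, and consider finite sums

$$u=\sum_i u_i(x,t)T^i,\qquad v=\sum_i v_i(x,t)T^i,\tag{3}$$

not both of degree zero.

**Definition 1.** The expansion (3) is a *CTE* of a system if, after substitution, the coefficient of every power of $T$ vanishes.

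Thus every solution of the determining equations counts, even when those equations are over-determined.

Following [2], and writing $\{w;x\}$ for the Schwarzian derivative, set

$$y=w_xT-\frac{w_{xx}}{2w_x},\qquad U=\tfrac12\{w;x\}-w_x^2,\qquad C=\frac{w_t}{w_x}.\tag{4}$$

Then

$$y_x=-y^2-U,\qquad y_t=(Cy-\tfrac12C_x)_x,\qquad U_t=LC,\qquad L=\tfrac12\partial_x^3+2U\partial_x+U_x.\tag{5}$$

A CTE is a pair of polynomials in $y$. We often use the following *degree rule*: $\partial_x$ raises by exactly one the degree of any polynomial of positive degree in $y$.

Replacing $T$ by $\tanh(w+s)$, with $s$ a complex constant, again gives a solution. We call these solutions the *members* of the CTE. Every point lies on a curve $x=x_0(t)$ along which $w+s=i\pi/2$ for one member. With $\xi=x-x_0(t)$, (5) gives for that member

$$y=\frac1\xi-\frac U3\xi-\frac{U_x}4\xi^2-\Big(\frac{U_{xx}}{10}+\frac{U^2}{45}\Big)\xi^3-\frac{U_{xxx}+UU_x}{36}\xi^4+\cdots,\tag{6}$$

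where the coefficients are evaluated on the curve.

### 2.2 The Broer–Kaup hierarchy

We recall some classical facts [12,13]. The AKNS polynomials are defined by $Q_0=q$, $R_0=r$, $G_0=0$ and

$$Q_{j+1}=Q_{j,x}+2qG_j,\qquad R_{j+1}=-R_{j,x}+2rG_j,\qquad G_{j,x}=rQ_j-qR_j.\tag{7}$$

They are differential polynomials of weight $j+1$ when $q$, $r$, $\partial_x$ have weight one. Each term of $G_j$ has as many factors $q$ as factors $r$.

Put $u=-r_x/r$, $v=qr$ and $F_j=R_j/r$. Then $F_j$ and $G_j$ are differential polynomials in $u,v$ of weights $j$ and $j+1$, where $u$ has weight one and $v$ weight two. They satisfy $F_0=1$ and

$$F_{j+1}=uF_j-F_{j,x}+2G_j,\qquad G_{j+1,x}=uG_{j,x}+G_{j,xx}+2vF_{j,x}+v_xF_j.\tag{8}$$

For example, $F_1=u$, $G_1=v$, $F_2=u^2+2v-u_x$ and $G_2=2uv+v_x$. The $m$-th flow, $m\ge2$, is

$$u_t=F_{m,x},\qquad v_t=G_{m,x}.\tag{9}$$

Systems (2) and (1) are the cases $m=2$ and $m=3$, with the right-hand sides multiplied by $-1$ and $-4$ respectively.

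We need five properties. The first is the Hamiltonian structure of the hierarchy, and the others follow from (8) by induction.

* **(P1)** $\delta G_j/\delta u=jG_{j-1}$ and $\delta G_j/\delta v=jF_{j-1}$.
* **(P2)** For constant $c$, $F_j(u+c,v)=\sum_i\binom ji c^{j-i}F_i(u,v)$, and likewise for $G_j$.
* **(P3)** Under the Toda map $u^+=u+v_x/v$, $v^+=v+u^+_x$, one has $F_j^+=F_j+G_{j,x}/v$ and $G_j^+=G_j+F^+_{j,x}$. Hence this map and its inverse preserve solutions.
* **(P4)** The reflection $(u,v)\mapsto(-u,v-u_x)$ sends $F_j$ to $(-1)^jF_j$ and $G_j$ to $(-1)^{j+1}(G_j-F_{j,x})$. Combined with $t\mapsto(-1)^{m+1}t$, it preserves solutions of (9).
* **(P5)** If $u=f_x/f$ and $v=u_x$, then $F_j=\partial_x^jf/f$ and $G_j=F_{j,x}$. If $u=-f_x/f$ and $v=0$, then $F_j=(-\partial_x)^jf/f$ and $G_j=0$.

### 2.3 Movable poles

Poles in the AKNS hierarchy are studied in [14,15]. The vanishing of residues of conserved densities at certain poles is a theorem of Treves, and the idea of proving it by Bäcklund transformations is due to Morosi and Pizzocchero [16]. We need a version that covers every pole of every flow.

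**Lemma 1.** *Let $u,v$ be Laurent series in $\xi=x-x_0(t)$, with coefficients analytic in $t$, that solve (9). Then*

$$u=\frac a\xi+O(1),\qquad v=-\frac b{\xi^2}+O(\xi^{-1}),\qquad a=N+1-2n,\quad b=n(N-n),\tag{10}$$

*for some integers $1\le n\le N\le m$, and $\operatorname{Res}_{\xi=0}G_j=0$ for every $j$. Moreover, $F_j=G_j=0$ on the pair $(u,v)=(a/x,-b/x^2)$ for all $j\ge N$.*

*Proof.* For $n=1$ the last claim is (P5) with $f=x^{N-1}$. For $n<N$ the Toda map changes $(a,b)$ into $(a-2,\,b+a-2)$, that is, $n$ into $n+1$. So the claim holds for all $n$ by (P3).

*Leading terms.* Let $\nu\ge1$ be least such that $u=O(\xi^{-\nu})$ and $v=O(\xi^{-2\nu})$. Let $a$, $-b$, $g_j$, $h_j$ be the coefficients of $\xi^{-\nu}$, $\xi^{-2\nu}$, $\xi^{-j\nu}$, $\xi^{-(j+1)\nu}$ in $u$, $v$, $F_j$, $G_j$ respectively. Put $\varepsilon=1$ if $\nu=1$, and $\varepsilon=0$ otherwise. By (8),

$$g_{j+1}=(a+\varepsilon j)g_j+2h_j,\qquad (j+2)h_{j+1}=(j+1)\big[(a-\varepsilon(j+2))h_j-2bg_j\big].\tag{11}$$

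Eliminating $h_j$ gives, with $D=(a-\varepsilon)^2+4b$,

$$(j+1)g_{j+1}=(2j+1)ag_j-j(D-\varepsilon j^2)g_{j-1},\qquad g_0=1.\tag{12}$$

Since $m\ge2$, the most singular terms of (9) give $g_m=h_m=0$, hence $g_{m+1}=0$. Let $N\le m$ be least with $g_N=g_{N+1}=0$. Then $g_{N-1}\ne0$, so $D=\varepsilon N^2$.

If $\varepsilon=0$, then $g_j=(2j-1)!!\,a^j/j!$. This forces $a=b=0$, against the choice of $\nu$. Hence $\nu=1$ and $D=N^2$. For this $D$, $g_N$ is a polynomial of degree $N$ in $a$. The first paragraph supplies its $N$ roots $N+1-2n$, and (10) follows.

*Residues.* By (P3), the Toda map does not change $\operatorname{Res}G_j$. We may therefore assume $n=N$, so that $a=1-N$ and $b=0$. If $v=0$, all $G_j$ vanish. Otherwise $v$ has exact order $\gamma\ge-1$ in $\xi$. Take $r=\exp(-\int u\,dx)=\xi^{N-1}(1+O(\xi))$ and $q=v/r$, and consider the equation $v_t=rQ_m-qR_m$.

A term with $k+1$ factors $q$, $k\ge1$, contains $m-2k$ derivatives. Its order is at least $\gamma-m+k(\gamma+2)>\gamma-m$. The terms $v_t$ and $q\,\partial_x^mr$ have orders at least $\gamma-1$ and $\gamma-N+1$, which also exceed $\gamma-m$. The only other term is $r\,\partial_x^mq$, and it would have exact order $\gamma-m$ if $q$ had a pole. So $q$ and $r$ are power series, and no $G_j$ has a pole. ∎

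## 3 Expansions for the Broer–Kaup hierarchy

### 3.1 Form of the expansion

Take any CTE of (9) and apply Lemma 1 to its members. By (6), the degree in $y$ is the order of the pole at a generic point. Hence

$$u=A+ay,\qquad v=V+By+by_x,\tag{13}$$

where $A,V,B$ are functions of $x,t$, and $a,b$ are constants from (10).

Every point lies on a pole of some member. Thus $\operatorname{Res}G_1=0$ gives $B=0$, and $\operatorname{Res}G_2=0$ then gives $aV=bA_x$. That is,

$$av=bu_x.\tag{14}$$

Also $(a,b)\ne(0,0)$, so $N\ge2$. The reflection (P4) replaces $(a,b)$ by $(-a,b-a)$, so we may assume $a\ge0$. Put

$$\Pi=b(b-a)=n(n-1)(N-n)(N-n+1).$$

### 3.2 The branches with $\Pi=0$

Here $n=1$ and $a=b=d$, where $d=N-1$. By (14), $v=u_x$. Write $u=f_x/f$ with $f=\rho(x,t)\cosh^dw$.

By (P5), the flow says that $(f_t-\partial_x^mf)/f$ has zero $x$-derivative. This quotient is a polynomial in $T$. By the degree rule it is a function of $t$ alone, which we absorb into $\rho$.

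The CTE condition is now that $\rho\cosh^d(w+s)$ solves $f_t=\partial_x^mf$ for all $s$. Equivalently, the $d+1$ functions $\rho e^{(d-2i)w}$, $0\le i\le d$, solve that equation.

### 3.3 Conditions at a pole when $\Pi\ne0$

Put $Y=\alpha+y$, where $\alpha=A/a$ if $a\neq0$, and $\alpha_x=V/b$ if $a=0$. By (14), $v=bY_x$, and $u-aY$ depends on $t$ only. Define

$$E_j[Y]=(aG_j-bF_{j,x})\big|_{u=aY,\ v=bY_x},\qquad E_j[1/x]=e_jx^{-j-1}.$$

The recurrence (12) gives (see the Appendix)

$$e_2=-4\Pi,\quad e_3=-15a\Pi,\quad e_4=6\Pi(N^2-7a^2-9),\quad e_5=35a\Pi(N^2-3a^2-13).\tag{15}$$

At a pole write $Y=\xi^{-1}+\sum_{i\ge0}Y_i\xi^i$. By (P2), adding a constant to $u$ does not affect the vanishing of all the $\operatorname{Res}G_j$. We may therefore take $u=aY$ and drop $Y_0$.

Then $\operatorname{Res}G_j$ is a polynomial of weight $j$ in $Y_1,Y_2,\dots$, where $Y_i$ has weight $i+1$. By (P1), the coefficient of $Y_{j-1}$ in it is $je_{j-1}$. Moreover, this polynomial vanishes on

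$$Y=k\coth k\xi=\xi^{-1}+\tfrac13k^2\xi-\tfrac1{45}k^4\xi^3+\tfrac2{945}k^6\xi^5+\cdots.$$

Indeed, $G_j$ is then a polynomial in $\coth k\xi$ that vanishes where $\coth k\xi=\pm1$, because $G_j=0$ when $v=0$. So it is the derivative of a polynomial in $\coth k\xi$.

Taking $j=3,4,5,6$ in turn, we obtain

$$Y_2=0,\qquad e_3(5Y_3+Y_1^2)=0,\qquad e_4Y_4=0,\qquad e_5(35Y_5-2Y_1^3)=0.\tag{16}$$

Put $p=\alpha_x$. By (6), $Y_2=0$ means $U=2p+c(t)$, and then

$$5Y_3+Y_1^2=-\tfrac16(p_{xx}+2p^2+4cp),\qquad Y_4=-\tfrac1{144}(U_{xxx}+4UU_x).\tag{17}$$

### 3.4 The branches with $a=0$

Now $N=2l+1$ and $b=l(l+1)$. We have $u=A(t)$ and $v=\lambda(t)+b(y_x+\frac12U)$.

**The case $l=1$.** Let $K_j[v]=G_{2j+1}(0,v)$. By (8), at $u=0$ we have $F_{2j+1}=0$, $F_{2j+2}=2K_j$ and $G_{2j+2}=K_{j,x}$. The $K_j$ are the fluxes of the KdV hierarchy. Put

$$C_j=(4\lambda)^j+2\sum_{i<j}(4\lambda)^{j-1-i}K_i[\lambda+U].$$

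The Darboux covariance of the KdV hierarchy (see [17]) is the classical identity

$$\partial_xK_j[\lambda+U+2y_x]=LC_j+2(C_jy-\tfrac12C_{j,x})_{xx}.\tag{18}$$

Define

$$\widetilde C=\sum_{j\ge0}\binom m{2j+2}A^{m-2j-2}C_j,\qquad \widehat C=\sum_{j\ge0}\binom m{2j+1}A^{m-2j-1}C_j.\tag{19}$$

By (P2) and (18), the first equation of (9) is

$$A_t=2L\widetilde C+4(\widetilde Cy-\tfrac12\widetilde C_x)_{xx}.$$

Its $y^3$ term shows that it holds exactly when $\widetilde C=0$ and $A_t=0$. Using (5), the second equation then reads

$$\lambda_t+LM+2(My-\tfrac12M_x)_{xx}=0,\qquad M=C-\widehat C.$$

It holds exactly when $C=\widehat C$ and $\lambda_t=0$.

**The case $l\ge2$.** Here $e_4\ne0$, so $U_{xxx}+4UU_x=0$.

Suppose $U_x\not\equiv0$. Then $U=-3\wp(X)$ with $X=x-x_1(t)$, where the Weierstrass function may be degenerate. Near a generic time, $x_1$ and the invariants are analytic in $t$. Each member has $y=\psi_x/\psi$ with $\psi_{xx}=3\wp\psi$, so it continues analytically to a sector at $X=0$.

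The Frobenius exponents there are $\theta=(1\pm\sqrt{13})/2$. Thus $Xy$ is a convergent series in $X$ and $X^{\sqrt{13}}$, with coefficients analytic in $t$ and constant term one of these $\theta$. It follows that $v\sim-b(\theta+\frac32)X^{-2}$. The leading-term argument of Lemma 1 applies unchanged and makes $b(\theta+\frac32)$ an integer, which is false.

Hence $U=-k(t)^2$ and $v=v_0(t)+by_x$. Now $F_m$ and $G_m$ are polynomials in $y$ with coefficients independent of $x$. By the degree rule, the first equation of (9) says that $F_m$ has degree zero and $A_t=0$. The second makes $G_m-b(Cy-\frac12C_x)_x$ of degree zero. Its $y^2$ coefficient gives $C_x=0$. Then $v_{0,t}=0$, $U_t=0$ by (5), and $C$ is constant. The members are therefore translates of one travelling wave.

### 3.5 The branches with $a>0$ and $\Pi\ne0$

Here $2\le n\le N/2$, so $m\ge N\ge4$. Differentiating (14) in $t$ gives

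$$\partial_xE_m[\alpha+y]=0.\tag{20}$$

Since $E_0=E_1=0$ and $E_2=-2\Pi Y_{xx}$, (P2) gives, for constant $\eta$,

$$E_m[Y+\eta]=-2\Pi\binom m2(a\eta)^{m-2}Y_{xx}+\sum_{j\ge3}\binom mj(a\eta)^{m-j}E_j[Y].\tag{21}$$

**Step 1: reduction to three forms.** Fix $t$. As $e_3\ne0$, (16) and (17) show that $P=-(p+c)/3$ satisfies

$$P_{xx}=6P^2-\tfrac23c^2,\qquad\text{with}\qquad U=-6P-c,\quad \alpha_x=-3P-c.$$

So $P$ is constant or a possibly degenerate Weierstrass function, and $\alpha,U$ are meromorphic on $\mathbb C$. Equation (20) is a polynomial identity in $y$ whose coefficients are differential polynomials in $\alpha,U$. It therefore holds on all of $\mathbb C$, for every solution of $y_x=-y^2-U$.

Let $\omega$ be a period of $P$, and let $\eta=\alpha(x+\omega)-\alpha(x)$, a constant. Then (20) also holds with $\alpha+j\eta$ in place of $\alpha$, for every integer $j$. If $\eta\ne0$, the leading coefficient of (21) gives $Y_{xxx}=0$, contrary to the degree rule. Thus $\alpha$ has all the periods of $P$.

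This excludes nondegenerate $P$, because an elliptic function cannot have just one simple pole per cell. With $X=x-x_1$, three possibilities remain. The last column gives $Y$ for one particular solution $y$ of the Riccati equation.

| | $\alpha$ | $U$ | one $Y=\alpha+y$ |
|---|---|---|---|
| (i) | $\alpha_0$ | $-k^2$ | $\alpha_0+k\coth kX$ (or $\alpha_0+1/X$ if $k=0$) |
| (ii) | $\alpha_0+3k\coth kX$, $k\ne0$ | $-k^2-6k^2\operatorname{csch}^2kX$ | $\alpha_0+2k\coth2kX$ |
| (iii) | $\alpha_0+3/X$ | $-6/X^2$ | $\alpha_0+1/X$ |

**Step 2: $\alpha_0+k\coth kX$ does not solve (20) when $k\ne0$.** Linearize $(F_m,G_m)$ at $(u,v)=(z,0)$. By (P5), the perturbations $(1,0)e^{\mu x}$ and $(1,\mu)e^{\mu x}$ produce $(D_-,0)e^{\mu x}$ and $(D_+,\mu D_+)e^{\mu x}$, where

$$\mu D_\pm=\pm\big[(z\pm\mu)^m-z^m\big].$$

The perturbation $e^{\mu x}$ of $Y$ is $a-b$ times the first plus $b$ times the second. It changes $E_m$ by

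$$-\Pi\mu^m\Delta(z/\mu)\,e^{\mu x},\qquad \Delta(\zeta)=(\zeta+1)^m-2\zeta^m+(\zeta-1)^m.$$

Expand $\alpha_0+k\coth kX$ in powers of $e^{-2kX}$, and also in powers of $e^{2kX}$. The first-order terms of (20) show that both numbers $a(\alpha_0\pm k)/(2k)$ are zeros of $\Delta$. They differ by the nonzero real number $a$.

However, all zeros of $\Delta$ are purely imaginary, by a classical argument. If a nonconstant polynomial $S$ has only imaginary zeros, then $|S(\zeta+\frac12)|=|S(\zeta-\frac12)|$ forces $\operatorname{Re}\zeta=0$. So the central difference of $S$ also has only imaginary zeros. Applying this twice to $\zeta^m$ gives the contradiction.

Thus (ii) is impossible, and $k=0$ in (i). In both remaining cases $\alpha_0+1/X$ solves (20). The $X^{-3}$ term of (21) then gives $\alpha_0=0$.

**Step 3: the rational families.** Suppose (i) holds for all $t$. The members have $Y=1/(x-x_1)$. By the last claim of Lemma 1, they solve (9) exactly when $x_1$ is constant.

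Otherwise (iii) holds on an open set of times, and the members have

$$Y=f_x/f,\qquad f=X^6+\sigma X,$$

with $x_1$ and $\sigma$ analytic in $t$. Rescale a nonzero root of $f$ to $X=1$. There

$$Y=\xi^{-1}+3-\xi-\tfrac15\xi^3+\xi^4-\tfrac85\xi^5+\cdots.$$

By (16), $e_4=e_5=0$. By (15), $N^2-7a^2=9$ and $N^2-3a^2=13$. Hence $N=4$, $a=1$ and $b=4$.

To decide which flows admit this family, put $\Theta=X^{10}-3\sigma X^5+\sigma^2/6$. Direct expansion gives

$$ff_{xx}-f_x^2=-6\Theta,\qquad \Theta\Theta_{xx}-\Theta_x^2=-10f^3.$$

Consequently the Toda map acts as

$$\big((\log\Theta)_x,(\log\Theta)_{xx}\big)\mapsto\big((\log(f^3/\Theta))_x,\,3(\log f)_{xx}\big)\mapsto\big((\log f)_x,\,4(\log f)_{xx}\big).$$

Since $\Theta$ is monic, (P3) and (P5) show that the last pair solves (9) exactly when $\Theta_t=\partial_x^m\Theta$. The $X^9$ term of this equation makes $x_1$ constant, and what remains is

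$$\sigma_t\,(\tfrac13\sigma-3X^5)=\partial_x^m\Theta.$$

If $m\le10$, comparison of degrees forces $m=5$. The right side is then $30240X^5-360\sigma$. This gives both $\sigma_t=-10080$ and $\sigma\equiv0$, a contradiction. If $m\ge11$, the equation says that $\sigma$ is constant.

Both rational families are CTEs. The first has $w=\frac12\log x$ and $Y=(1+T)/(2x)$. The second has $w=\frac52\log X$ and $Y=(7+5T)/(2X)$.

We have proved the following.

**Theorem 1.** *Let $m\ge2$. Up to the reflection (P4), the CTEs of the flow (9) are exactly the following.*

**(I)** *$u=\partial_x\log(\rho\cosh^dw)$ and $v=u_x$, where $1\le d\le m-1$ and the functions $\rho e^{(d-2i)w}$, $0\le i\le d$, solve $f_t=\partial_x^mf$.*

**(II)** *$u=A$ and $v=\lambda+U+2y_x$, where $A,\lambda$ are constants and, in the notation (19), $\widetilde C=0$ and $w_t=\widehat Cw_x$.*

**(III)** *$u=A$ and $v=v_0-l(l+1)k^2\operatorname{csch}^2k(x+Ct-x_1)$, where $2\le l\le(m-1)/2$ and the limit $k=0$ is allowed. The constants $A,v_0,k,C$ satisfy the algebraic conditions that $F_m$ and $G_m-Cv$ be constant.*

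**(IV)** *For $4\le N\le m$ and $2\le n\le N/2$,*

$$u=\frac{N+1-2n}{x-x_1},\qquad v=-\frac{n(N-n)}{(x-x_1)^2}.$$

**(V)** *For $m\ge11$ only, with $X=x-x_1$,*

$$u=\frac{6X^5+\sigma}{X^6+\sigma X},\qquad v=4u_x.$$

*The members are labelled by the constant $x_1$ in (III) and (IV), and by the constant $\sigma$ in (V).*

## 4 Interaction solutions for the HBK system

For $m=3$ the branches are $(a,b)=(1,1)$, $(-1,0)$, $(0,2)$, $(2,2)$ and $(-2,0)$. Up to reflection, only (I) with $d=1,2$ and (II) occur.

In (II) we have $\widetilde C=3A$, so $A=0$. With the time scale of (1), the remaining condition is $C=-4C_1=-8U-24\lambda$.

The case $d=2$ can be solved completely. Here $u=A+2y$, $v=u_x$ and $F_3=u_{xx}+3uu_x+u^3$. This $F_3$ has no $y^3$ term, and its $y^2$ coefficient is $6A$. Since $u_t$ has degree at most two in $y$, the degree rule gives $A=0$. Then $F_3=-8Uy-2U_x$, and (1) becomes

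$$\partial_x\big[(2C-32U)y-C_x-8U_x\big]=0.$$

This is equivalent to $C=16U$ together with $U_{xx}=0$. By (5), $U_t=48UU_x$. Since $U$ is linear in $x$, either it is constant or

$$U=-\frac{x-x_1}{48(t-t_1)}.$$

Finally, (5) is linearized by $y=\psi_x/\psi$, where $\psi_{xx}=-U\psi$ and $\psi_t=C\psi_x-\frac12C_x\psi$. For constant $U$ this system has elementary solutions. Otherwise its solutions are $(t-t_1)^{1/6}Z(\zeta)$, with $Z$ and $\zeta$ as in (23) below. This proves the next theorem.

**Theorem 2.** *Up to the reflection $(u,v)\mapsto(-u,v-u_x)$, the CTEs of the HBK system (1) are exactly the following.*

**(a)** *$u=\frac12\partial_x\log(f_+f_-)+w_x\tanh w$ and $v=u_x$, where $w=\frac12\log(f_+/f_-)$ and $f_\pm$ solve $f_t+4f_{xxx}=0$.*

**(b)** *$u=0$ and $v=\lambda+U+2y_x$, where $\lambda$ is constant and*

$$w_t+4w_x\{w;x\}-8w_x^3+24\lambda w_x=0.$$

**(c)** *$u=2w_x\tanh w-w_{xx}/w_x$ and $v=u_x$, where $w_t=16Uw_x$ and $U_{xx}=0$. The members are either*

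$$u=2k\tanh(kx-16k^3t+s),\tag{22}$$

*with $k,s$ complex, including the limit $u=2/(x-x_1)$, or*

$$u=\frac{2Z'(\zeta)}{[48(t-t_1)]^{1/3}Z(\zeta)},\qquad \zeta=\frac{x-x_1}{[48(t-t_1)]^{1/3}},\qquad Z''=\zeta Z.\tag{23}$$

**Remark 1.** Branch (c) is the one considered in [9]. Theorem 1 of that paper asserts that every solution of

$$16w_tw_x^4-8w_x^2w_{xxt}+16w_xw_{xx}w_{xt}+w_xw_t^2-4w_tw_{xx}^2=0$$

gives a CTE. This is false. The choice $w=x$ solves the equation and gives $u=2\tanh x$ and $v=v_0-2\tanh^2x$, with $v_0$ constant. Then $v_t=0$, whereas $G_3=3v_0^2-4-8\tanh^2x$ is not constant for any $v_0$.

In the first example of [9], $e^{2w}$ is a Möbius function of the tangent of a linear phase. In the second, $w$ is linear, because the elliptic integral used there inverts $\operatorname{sn}$. In both examples $U$ is constant, so each is a single wave of the form (22).

Interactions of solitons with other waves must therefore be sought in branches (a) and (b). The two basic examples below are known as solutions of the corresponding scalar equations.

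**Case 1.** Resonant solitons.

In (a), let $f_\pm$ be sums of exponentials with positive coefficients $c_j$ and real $k_j$. Then

$$u=\partial_x\log\sum_jc_je^{k_jx-4k_j^3t},\qquad v=u_x$$

is smooth and bounded. These are the fusing and splitting kinks of the Burgers reduction; compare [3,4].

**Case 2.** A soliton on a cnoidal wave.

Let $\Omega(z)=4(z-z_1)(z-z_2)(z-z_3)$, with real $z_3<z_2<z_1$ and $z_1+z_2+z_3=0$. Let $\wp(x)$ be a nonconstant real solution of $\wp_x^2=\Omega(\wp)$ with values in $[z_3,z_2]$. For $\lambda>z_1$ put $\kappa=\frac12\sqrt{\Omega(\lambda)}$ and

$$w=\kappa\int\frac{dx}{\lambda-\wp}-16\kappa t.$$

Then $U=-2\wp-\lambda$ and $C=16(\wp-\lambda)=-8U-24\lambda$. So (b) gives the smooth bounded solution

$$u=0,\qquad v=-2\wp+2\partial_x^2\log\big(\sqrt{\lambda-\wp}\,\cosh w\big).$$

This is the KdV soliton on a cnoidal wave of Kuznetsov and Mikhailov [18].

**Remark 2.** Theorem 1 depends on the expansion being polynomial in $\tanh w$. With $v$ as in Case 2, put $\tilde v=v(x-24\delta t,t)+\delta$. Then $(0,\tilde v)$ solves (1), and $\tilde v>0$ for large $\delta$. Its Toda image

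$$\big(\tilde v_x/\tilde v,\ \tilde v+(\log\tilde v)_{xx}\big)$$

is a smooth bounded soliton–cnoidal solution that is rational in the tanh function. For large $\delta$ it lies in none of the three scalar reductions.

## 5 Discussion and Summary

We have classified the consistent tanh expansions of every flow of the Broer–Kaup hierarchy. Outside the reductions $v=0$, $v=u_x$ and $u=\text{const}$, only the stationary rational families (IV), (V) and their reflections exist. A polynomial tanh expansion in $u$ and $v$ therefore never produces a time-dependent interaction beyond these scalar reductions, at any order. Such interactions need a wider ansatz, as in Remark 2, or a Darboux transformation [8].

For the HBK system the classification is fully explicit. For higher flows, the conditions in (I)–(III) are necessary and sufficient, but we have not parametrized all their solutions. Expansions with $w_x\equiv0$, whose singular manifolds are characteristic, were not considered.

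The proof uses mainly the vanishing of residues of conserved densities, together with a Bäcklund transformation that removes poles. The same approach may apply to other hierarchies with secondary Painlevé branches.

## Appendix

Put $\beta=b-a/2$, so that $N^2=1+a^2+4\beta$ and $\Pi=\beta^2-a^2/4$. With $\varepsilon=1$, (12) gives

$$\begin{aligned}
g_1&=a,\qquad g_2=a^2-2\beta,\qquad g_3=a^3-6a\beta+2a,\\
g_4&=a^4-12a^2\beta+6\beta^2+\tfrac{19}2a^2-12\beta,\\
g_5&=a\big(a^4-20a^2\beta+30\beta^2+\tfrac{55}2a^2-100\beta+24\big),\\
g_6&=a^6-30a^4\beta+90a^2\beta^2-20\beta^3+\tfrac{125}2a^4-445a^2\beta+160\beta^2+234a^2-240\beta.
\end{aligned}$$

By definition $e_j=ah_j+jbg_j$, so (11) gives $2e_j=ag_{j+1}+(2j\beta-a^2)g_j$. Hence

$$e_2=-4\Pi,\quad e_3=-15a\Pi,\quad e_4=12\Pi(2\beta-3a^2-4),\quad e_5=70a\Pi(2\beta-a^2-6),$$

which is (15).
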